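# Exact output synchronization of unknown agents on directed graphs in prescribed finite time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leaderless networks of unknown, heterogeneous, multi-input multi-output agents of arbitrary relative degree are studied. Each agent measures only the weighted sum of the output differences to its neighbours, in its own unknown coordinate frame. It has no access to derivatives or to its own output, and it does not communicate. A coupling law is constructed which keeps this signal in a funnel chosen by the agent, on every directed graph and for all invertible gain matrices. If the agents share their relative degree and the graph has a spanning tree, the outputs can be synchronized exactly at a prescribed time with bounded inputs. This settles the underactuated case of funnel coupling, left open by Lee, Trenn and Shim, for a class containing all linear systems with strict relative degree and all globally Lipschitz second-order systems with constant invertible gain.

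## 1 Introduction

Many cooperative tasks require several systems to agree exactly at a given instant. Vehicles have to meet with zero relative velocity, robots have to take hold of a common load, and generators have to be in phase when a breaker closes. Often no participant acts as a leader, the models and the network are unknown, and the sensors report relative quantities only.

Identical integrators reach consensus precisely when the graph has a directed spanning tree [20]. For heterogeneous linear agents under linear coupling, asymptotic synchronization requires a common internal model [28]. In [5] agents without access to their own output are synchronized by exchanging observer states. This exchange is avoided in [4] for minimum phase agents, with gains tuned to the class of networks. The adaptive protocols in [25] need no information on the graph. They use a linear agent model and reach a given positive error level.

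For unknown agents, funnel control [9] was brought to networks in [23]. In [16] Lee, Trenn and Shim prove that node-wise funnel coupling keeps every diffusive term in its own funnel, which may close in finite time. Their agents are fully actuated and their graph is undirected; the underactuated case is left open in [16, Rem. 3]. The edge-wise law in [14] admits internal dynamics, for relative degree one, known gain matrices and undirected graphs. In [15] directed graphs are treated for scalar phase oscillators with constant frequencies and constant barriers. For agents of higher order, prescribed performance is obtained in [2, 11] with a leader and state information, and in [22] for formations on undirected graphs, using relative and absolute derivatives. In [19] unknown scalar control directions are handled for agents which measure their own position.

Convergence in prescribed time by means of gains with a pole is developed in [24], with output feedback in [7], and within funnel control in [13], in each case for a single system. Network versions include single integrators [27], integrator chains with a leader [26], and known linear agents with an exosystem and a distributed observer [29].

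We construct one coupling law for which an agent needs to know only its relative degree and output dimension. Theorem 3.1 shows that it keeps individually chosen funnels on every directed graph, also when the relative degrees differ. For a common relative degree, the inputs stay bounded while the funnels close at the prescribed time. To the best of our knowledge, both statements are new already for leaderless networks of disturbed double integrators which measure only their diffusive term. The main tool is Lemma A.1, which bounds the funnel gains on any directed graph *linearly* in the perturbation. Linearity allows us to absorb the unknown dynamics, the unknown gain matrices and the unknown frames in one estimate. The proofs are given in the appendix.

*Nomenclature.* $\|\cdot\|$ is the Euclidean norm or the induced matrix norm, and $\mathcal V:=\{1,\dots,N\}$. A graph is given by weights $a_{ij}\ge0$ with $a_{ii}=0$, where $a_{ij}>0$ means an edge from $j$ to $i$. Its Laplacian $L$ acts on families $p=(p_i)_{i\in\mathcal V}$ of scalars or vectors by $(Lp)_i:=\sum_ja_{ij}(p_i-p_j)$. The graph has a *spanning tree* if all nodes can be reached from one node. This holds if and only if $\ker L$ consists of the constant families [20]. Relations involving derivatives hold almost everywhere.

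## 2 Control objective, system class, coupling law

The agents $i\in\mathcal V$ are described by

$$
y_i^{(r_i)}(t)=\sum_{l=0}^{r_i-1}R_{i,l}\,y_i^{(l)}(t)+\mathbf F_i(x_i)(t)+\Gamma_iu_i(t),\qquad x_i(0)=x_i^0, \tag{1}
$$

where $u_i(t),y_i(t)\in\mathbb R^m$ and $x_i:=(y_i,\dot y_i,\dots,y_i^{(r_i-1)})$. The only signal available to agent $i$ is

$$
e_i:=Q_i\nu_i,\qquad \nu_i:=\sum_ja_{ij}(y_j-y_i)=-(Ly)_i. \tag{2}
$$

The orthogonal matrix $Q_i$ describes the orientation of its sensor. The data $R_{i,l}$, $\mathbf F_i$, $\Gamma_i$, $Q_i$, $N$ and $a_{ij}$ are *unknown*. Solutions are locally absolutely continuous and satisfy the equations almost everywhere.

### 2.1 Control objective

Let $T\in(0,\infty]$. Each agent selects a funnel boundary $\psi_i$, and we require

$$
\forall\,i\in\mathcal V\ \ \forall\,t\in[0,T):\quad \|\nu_i(t)\|<\psi_i(t). \tag{3a}
$$

If $T<\infty$ and $r_i=r$ for all $i$, we also ask for bounded inputs and for

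$$
\forall\,i,j\in\mathcal V\ \ \forall\,l=0,\dots,r-1:\quad \lim_{t\to T}\|y_i^{(l)}(t)-y_j^{(l)}(t)\|=0. \tag{3b}
$$

### 2.2 System class

For $x=(x^1,\dots,x^r)\in\mathbb R^{rm}$ put $\pi x:=(x^1,x^2)$ if $r\ge2$, and $\pi x:=x^1$ if $r=1$.

**Definition 2.1.** An operator $\mathbf F:\mathcal C(\mathbb R_{\ge0};\mathbb R^{rm})\to\mathcal L^\infty_{\rm loc}(\mathbb R_{\ge0};\mathbb R^m)$ is *admissible* if it has the following properties.

(a) For all $\tau,b>0$ there is $c>0$ such that, for all $x,\hat x$ bounded by $b$ on $[0,\tau]$ and almost all $t\le\tau$,
$$\|\mathbf F(x)(t)-\mathbf F(\hat x)(t)\|\le c\max_{s\le t}\|x(s)-\hat x(s)\|.$$

(b) For all $\tau>0$ there is $c>0$ such that, for all $x$ and almost all $t\le\tau$,
$$\|\mathbf F(x)(t)\|\le c\big(1+\max_{s\le t}\|\pi x(s)\|\big).$$

By (a) the operator is causal, so it also acts on functions defined on an interval $[0,\omega)$.

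**Definition 2.2.** An agent (1) belongs to the class $\mathcal S^{m,r_i}$ if $R_{i,l}\in\mathbb R^{m\times m}$, the operator $\mathbf F_i$ is admissible, and $\Gamma_i\in\mathbb R^{m\times m}$ is invertible.

**Remark 2.3.** No stability is assumed, and $\Gamma_i$ need not be sign definite.

i) A linear system with strict relative degree $r$ can be written as $y^{(r)}=\sum_lR_ly^{(l)}+Z_1\eta+\Gamma u$, $\dot\eta=Z_2\eta+Z_3y$, see [10]. By variation of constants it belongs to $\mathcal S^{m,r}$, whether or not it is minimum phase.

ii) One may add bounded measurable disturbances and globally Lipschitz, possibly delayed, nonlinearities in $\pi x$. For $r\le2$ this is the whole state $x$.

iii) Leaders are permitted but not required. A leader is an agent without incoming edges, and any reference with bounded $r$-th derivative is the output of such an agent.

### 2.3 Coupling law

Define $A_r\in\mathbb R^{r\times r}$ by $(A_r\eta)_l:=\eta_{l+1}-\binom rl\eta_1$, where $\eta_{r+1}:=0$. Its characteristic polynomial is $(s+1)^r$. Let $P_r>0$ solve $A_r^\top P_r+P_rA_r=-I$, and set $c_r:=1/(4r\|P_r\|)$. Testing this equation with an eigenvector of $A_r$ gives $\|P_r\|\ge1/2$, so $c_r\le1/2$.

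Agent $i$ chooses a funnel boundary, a time scale, and $m^2$ frequencies:

$$
\psi_i:[0,T)\to(0,\infty)\ \text{ locally Lipschitz},\qquad \psi_i(0)>\|e_i(0)\|, \tag{4a}
$$

$$
\rho_i:[0,T)\to(0,\infty)\ \text{ Lipschitz},\qquad |\dot\rho_i|\le c_{r_i}, \tag{4b}
$$

$$
K_i(k):=\Big(\cos\big(\lambda_{i,pq}\ln(1+\ln k)\big)\Big)_{p,q=1}^m,\quad k\ge1,\qquad \lambda_{i,pq}\in\mathbb R. \tag{4c}
$$

For $s\in\mathbb R^m$ with $\|s\|<1$ let $\mu(s):=s/(1-\|s\|)$. With the index $i$ suppressed, the coupling law is

$$
\begin{aligned}
\dot\xi_l&=\xi_{l+1}-\tbinom rl\rho^{-l}\xi_1, & z_l&=\rho^{\,l-r-1}\xi_l, && l=1,\dots,r,\\
k&=\frac1{1-\|e\|/\psi}, & v_1&=K(k)\,\mu(e/\psi),\\
\theta_l&=z_{l+1}-v_l, & v_{l+1}&=-\mu(\theta_l), && l=1,\dots,r-1,\\
u&=v_r,
\end{aligned} \tag{5}
$$

where $\xi_{r+1}:=z_{r+1}:=u$ and $\theta_r:=0$. The filter states $\xi_1,\dots,\xi_r\in\mathbb R^m$ start at zero, except that $\xi_2(0):=\rho(0)^{r-1}v_1(0)$ if $r\ge2$. Hence $\theta_l(0)=0$ for all $l$.

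**Remark 2.4.** The components of (5) have the following roles and origins.

i) The filter reduces the agent to relative degree one. It is a Kreisselmeier filter [12] with time-varying gains, cf. [7]. Input filters were used for funnel control in [10]. Steering the filter through the barrier variables $\theta_l$ is the technique of [21] for a single system, and is related to the cascade in [1].

ii) Condition (4b) makes the filter contract faster than the funnel closes. It has the same purpose as the lower bound on the gain function in [13].

iii) The matrix $K_i$ searches slowly for the control direction, in the tradition of [17, 18]; see [3] for memoryless searches and [8] for the use of several frequencies. We will assume that the frequencies in the network are linearly independent over $\mathbb Q$. Square roots of distinct primes, assigned by serial number, have this property. So do, with probability one, frequencies drawn independently and uniformly from $[1,2]$.

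iv) An agent which knows a matrix $K_i$ such that $\Gamma_iK_iQ_i$ is a positive multiple of $I$ may use this constant matrix in place of (4c). The proof is the same, with that multiple as $\gamma_i$ in Lemma A.2. For $m=r=1$ and $K_i=Q_i=1$, the input in (5) is the funnel coupling of [16].

## 3 Main result

The first assertion below concerns arbitrary relative degrees and funnels. For the others, the agents use a common time scale:

$$
r_i=r,\quad \rho_i=\rho,\quad \psi_i=\rho^r\phi_i,\quad\text{with }\phi_i,\ 1/\phi_i,\ \rho\dot\phi_i\text{ bounded on }[0,T). \tag{6}
$$

For $T<\infty$, conditions (4a), (4b) and (6) are met by

$$
\rho(t)=c_r(T-t),\qquad \psi_i(t)=(1+\|e_i(0)\|)(1-t/T)^r.
$$

Agents of the same relative degree therefore have to agree only on the deadline.

**Theorem 3.1.** *Consider agents (1) of class $\mathcal S^{m,r_i}$ with measurements (2), on an arbitrary directed graph and with arbitrary initial values. Let $T\in(0,\infty]$ and choose parameters (4) such that the $Nm^2$ numbers $\lambda_{i,pq}$ are linearly independent over $\mathbb Q$. Then the closed loop (1), (2), (5) has a unique maximal solution, and the following holds.*

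*i) The solution exists on $[0,T)$, the inputs are continuous, and (3a) is satisfied.*

*ii) Assume (6), $T<\infty$ and $\lim_{t\to T}\rho(t)=0$. Then all states $x_i,\xi_i$, gains $k_i$ and inputs $u_i$ are bounded on $[0,T)$, and there is $C>0$ with*

$$
\|\nu_i^{(l)}(t)\|\le C\rho(t)^{r-l},\qquad i\in\mathcal V,\quad l=0,\dots,r-1,\quad t\in[0,T). \tag{7}
$$

*iii) If, in ii), the graph has a spanning tree, then (3b) holds. More precisely, $\|y_i^{(l)}(t)-y_j^{(l)}(t)\|=O\big((T-t)^{r-l}\big)$.*

*iv) Assume (6) and $T=\infty$, and let $h_i:=\sum_lR_{i,l}y_i^{(l)}+\mathbf F_i(x_i)$. If $Lh$ is bounded, then all $k_i$ and $u_i$ are bounded and (7) holds.*

The proof is given in the appendix.

**Remark 3.2.** Three difficulties distinguish the theorem from its predecessors.

i) In tracking problems such as [13, 21], the funnel bounds the output and hence the unknown terms. Without a leader it bounds only differences. The common motion depends on the gains, and the gains depend on the common motion. A merely qualitative gain bound, as in [16], does not break this loop. A linear one does, by Gronwall's inequality.

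ii) An agent cannot tell the effect of its own input from that of its neighbours. Lemma A.2 shows that there are long ranges of gains on which all agents act almost correctly. Their errors at lower gains form a relatively small perturbation.

iii) The filter gains have a pole at $T$. Under (6) all agents use the same filter, so its singular part acts on the network only through $Ly$. This quantity is of order $\rho^r$; see Step seven.

**Remark 3.3.** The hypothesis of iv) holds for all networks $y_i^{(r)}=d_i(t)+\Gamma_iu_i$ with bounded $d_i$. Given a spanning tree, $\rho(t)=c_re^{-t}$ then yields exponential synchronization with bounded inputs. Some hypothesis is needed when $T=\infty$, since an integrator with bounded input cannot follow an exponentially growing leader.

## 4 Examples

We first write out the law for a rendezvous problem. Then we give three explicit networks which explain the form of the design.

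### 4.1 Rendezvous of a fleet

Consider vehicles $M_i\ddot y_i=b_i(t,y_i,\dot y_i)+O_iu_i$ in $\mathbb R^3$, with unknown masses $M_i>0$ and unknown invertible thruster matrices $O_i$. Let the unknown forces $b_i$ be measurable in $t$ and globally Lipschitz in the state, uniformly in $t$, with $b_i(\cdot,0,0)$ bounded. These agents belong to $\mathcal S^{3,2}$.

One finds $P_2=\frac12\left(\begin{smallmatrix}1&-1\\-1&3\end{smallmatrix}\right)$ and $c_2>1/14$. With $\rho=(T-t)/14$ and $\psi_i=(1+\|e_i(0)\|)(1-t/T)^2$, the law (5) becomes

$$
\dot\xi_{i,1}=\xi_{i,2}-\frac{2\xi_{i,1}}{\rho},\qquad
\dot\xi_{i,2}=u_i-\frac{\xi_{i,1}}{\rho^2},\qquad
u_i=\mu\Big(K_i(k_i)\,\mu\big(\tfrac{e_i}{\psi_i}\big)-\frac{\xi_{i,2}}{\rho}\Big).
$$

On every graph with a spanning tree, the relative positions are $O((T-t)^2)$, the relative velocities are $O(T-t)$, and the thrust is bounded. No velocity is measured and no common orientation is used.

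### 4.2 Obstructions

*Positive definite gains do not make the search superfluous.* Identify $\mathbb R^2$ with $\mathbb C$ and put $\varpi:=\exp(2\pi\mathrm i/5)$. On the directed cycle $\nu_j=y_{j+1}-y_j$, $j\in\mathbb Z/5\mathbb Z$, let $\dot y_j=\bar\varpi u_j$. The gain has positive definite symmetric part. Apply the plain funnel coupling $u_j=\mu(\nu_j)$, with $\psi_j\equiv1$. Along solutions of the form $y_j=\varpi^jy_0$,

$$
\tfrac{\mathrm d}{\mathrm dt}|\nu_j|=\big(1-\cos\tfrac{2\pi}5\big)\frac{|\nu_j|}{1-|\nu_j|}.
$$

Each nonzero solution of this form reaches the funnel boundary in finite time.

*The agents cannot all use the same deterministic controller.* Let $N=2$, $m=1$, $a_{12}=a_{21}=1$ and $Q_1=-Q_2=1$. Take $y_1^{(r)}=1+u_1$ and $y_2^{(r)}=u_2$ with zero initial values. Then $e_1=e_2$, so identical controllers produce $u_1=u_2$ and $y_1-y_2=t^r/r!$. In (5) the frequencies break this symmetry.

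*Equal relative degrees cannot be dropped in ii).* Let $\dot y_1=d+u_1$ and $\ddot y_2=u_2$, with $a_{21}=1$ and $a_{12}=0$. Since $e_1=0$, no deterministic law can make $u_1$ depend on $d$. If $u_1$ is bounded, some bounded $d$ gives $y_1(t)=\text{const}+(T-t)\sin\ln(T-t)$, which has no left derivative at $T$. If $u_2$ is bounded, then $y_2$ has one. Thus no such law keeps $\nu_2$ in a funnel of order $(T-t)^2$ with bounded inputs. For undisturbed linear agents the obstruction disappears: each can raise its relative degree to a common bound $r$ by adding integrators at its input.

## 5 Conclusion

We have extended funnel coupling to agents of arbitrary relative degree on arbitrary directed graphs, with unknown gain matrices and sensor frames, using the diffusive term alone. For a common relative degree and a graph with a spanning tree, synchronization is exact at a prescribed time and the inputs are bounded.

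The result assumes exact measurements and concerns the interval $[0,T)$. The input bounds depend on the unknown data and can be very large when the search (4c) is needed. We do not know whether Definition 2.1(b) can be relaxed to linear growth in the whole state for $r\ge3$.

## Appendix: Proof of Theorem 3.1

We repeatedly use the following fact. For an absolutely continuous function $\alpha:[0,\tau]\to\mathbb R$ and $b\in\mathbb R$,

$$
\dot\alpha\le0\text{ a.e. on }\{\alpha>b\}\quad\Longrightarrow\quad\alpha\le\max\{\alpha(0),b\}. \tag{8}
$$

We begin with two lemmas. Summing over a set of agents near their funnel boundaries is an idea from the proof of [16, Thm. 2]. The first lemma makes it quantitative, for vector-valued signals on directed graphs.

**Lemma A.1.** *For every Laplacian $L$ and $\beta\ge1$ there is $C>0$ with the following property. On $[0,\tau]$ let $\sigma>0$ and $g_i$ be measurable scalar functions, and let $\phi_i$ and the $\mathbb R^m$-valued $\chi_i$ be absolutely continuous. Assume*

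$$
\phi_i,g_i\in[1/\beta,\beta],\qquad|\sigma\dot\phi_i|\le\beta,\qquad\|\chi_i\|<\phi_i,\qquad\chi(t)\in\operatorname{im}L.
$$

*Put $w_i:=\mu(\chi_i/\phi_i)$, $k_i:=1+\|w_i\|$ and $gw:=(g_iw_i)_i$. If $\|\sigma\dot\chi_i+(L(gw))_i\|\le H$ for all $i$, then*

$$
k_i(t)\le C\big(H+\max_jk_j(0)\big),\qquad i\in\mathcal V,\ t\in[0,\tau].
$$

*Proof.* In this proof, constants depend only on $L$ and $\beta$. Define

$$
H_0:=H+\max_jk_j(0)\ge1,\qquad\delta_i:=\phi_i-\|\chi_i\|=\phi_i/k_i,\qquad q_i:=g_i(k_i-1).
$$

Let $n_i:=\chi_i/\|\chi_i\|$, with $n_i:=0$ if $\chi_i=0$. Then $g_iw_i=q_in_i$. Where $k_i>1$ we have $\dot\delta_i=\dot\phi_i-\langle n_i,\dot\chi_i\rangle$, and hence

$$
\sigma\dot\delta_i\ge(Lq)_i+\sum_ja_{ij}q_j\big(1-\langle n_i,n_j\rangle\big)-\beta H_0. \tag{9}
$$

All terms of the sum are nonnegative.

For nonempty $S\subseteq\mathcal V$ let $\kappa_S:=\min_{i\in S}k_i$, and set

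$$
M_s:=\max\{\kappa_S(t):|S|=s,\ t\in[0,\tau]\},\qquad M_{N+1}:=0.
$$

It suffices to show $M_s\le C(H_0+M_{s+1})$ for $s=1,\dots,N$, because downward induction then gives $M_1\le CH_0$.

Fix $S$ with $|S|=s$. We will find a nonempty $U\subseteq S$ and weights $p_i>0$, depending only on $L$ and $S$, such that $D:=\sum_{i\in U}p_i\delta_i$ satisfies

$$
\sigma\dot D\ge\frac{\kappa_U-1}C-C(H_0+M_{s+1})\quad\text{a.e. on }\{\kappa_U>1+M_{s+1}\}. \tag{10}
$$

Call a nonempty set a *closed class* if it is strongly connected and no edge enters it from outside. Every node can be reached from a closed class.

*Case one: $S$ contains a closed class $U$.* If $U=\{i\}$, the $i$-th row of $L$ vanishes. Then $\chi_i=0$ and $k_i=1$, so (10) holds vacuously with $p_i=1$.

Otherwise the Perron–Frobenius theorem gives $p$, positive on $U$ and zero elsewhere, with $p^\top L=0$. Since $\chi\in\operatorname{im}L$, we have $\sum_{i\in U}p_i\|\chi_i\|n_i=0$. When $\kappa_U>1$, all coefficients in this sum are positive. Hence two of the unit vectors $n_i$ have nonpositive inner product, and so distance at least $\sqrt2$. A path in $U$ joining the two nodes contains an edge with $\|n_i-n_j\|\ge\sqrt2/N$, that is,

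$$
1-\langle n_i,n_j\rangle\ge N^{-2}.
$$

Now sum (9) with the weights $p_i$. The terms $(Lq)_i$ cancel, and this edge contributes at least $(\kappa_U-1)/C$. This proves (10).

*Case two: $S$ contains no closed class.* Then every node of $S$ can be reached from outside $S$. Let $L_S$ be the principal submatrix of $L$ on $S$, and take $a>\max_iL_{ii}$. The matrix $\Pi:=I-L_S/a$ is substochastic, and by the reachability just noted all row sums of $\Pi^N$ are less than one. Hence $L_S^{-1}=a^{-1}\sum_{n\ge0}\Pi^n$ is entrywise nonnegative, and $p^\top:=(1,\dots,1)L_S^{-1}$ is positive. With $U:=S$, inequality (9) gives, where $\kappa_S>1$,

$$
\sigma\dot D\ge\sum_{i\in S}q_i-\sum_{i\in S,\,j\notin S}p_ia_{ij}q_j-CH_0.
$$

If $\kappa_S(t)>M_{s+1}$, then $k_j(t)\le M_{s+1}$ for every $j\notin S$, because $\kappa_{S\cup\{j\}}(t)\le M_{s+1}$. This again proves (10).

In both cases $\delta_i=\phi_i/k_i$ implies $\kappa_U/C\le1/D\le C\kappa_U$. By (10) there is $C_1$ such that $\dot D\ge0$ almost everywhere on $\{1/D>C_1(H_0+M_{s+1})\}$. Also $1/D(0)\le CH_0$. Applying (8) to $1/D$ yields $\kappa_S\le\kappa_U\le C(H_0+M_{s+1})$. ∎

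The second lemma uses Kronecker's theorem [6, Thm. 444]: if $\lambda_1,\dots,\lambda_n$ are linearly independent over $\mathbb Q$, then for each $s_0$ the points $(\lambda_1s,\dots,\lambda_ns)$, $s\ge s_0$, are dense in $(\mathbb R/2\pi\mathbb Z)^n$.

**Lemma A.2.** *Under the assumptions of Theorem 3.1, put $\gamma_i:=1/\|\Gamma_i^{-1}\|$ and*

$$
\Theta(b):=\max_i\max_{1\le k\le b}k\,\|\Gamma_iK_i(k)Q_i-\gamma_iI\|,\qquad b\ge1.
$$

*Let $W:[0,\omega)\to[1,\infty)$ be continuous and nondecreasing, and suppose*

$$
W(t)\le C_1\big(1+\Theta(W(t))\big)+C_2\int_0^tW(s)\,\mathrm ds
$$

*with $C_1,C_2\ge0$. If $\omega<\infty$ or $C_2=0$, then $W$ is bounded.*

*Proof.* We first show that $\liminf_{b\to\infty}\Theta(b)/b=0$. Let $\varepsilon\in(0,1)$. The entries of $\gamma_i\Gamma_i^{-1}Q_i^\top$ lie in $[-1,1]$. By Kronecker's theorem there are arbitrarily large $b$ with

$$
\|\Gamma_iK_i(b)Q_i-\gamma_iI\|\le\varepsilon\quad\text{for all }i.
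$$

The oscillation of $\ln(1+\ln k)$ on $[\varepsilon b,b]$ tends to zero as $b\to\infty$. So for sufficiently large such $b$ we have $\|\Gamma_iK_i(k)Q_i-\gamma_iI\|\le2\varepsilon$ on this interval. On $[1,\varepsilon b]$ the same norm is at most $m\|\Gamma_i\|+\gamma_i$. Thus $\Theta(b)\le C\varepsilon b$ with $C$ independent of $\varepsilon$.

If $W$ were unbounded, each $b>W(0)$ would equal $W(t_b)$ for some $t_b$. Gronwall's inequality on $[0,t_b]$ would give $b\le C_1(1+\Theta(b))e^{C_2t_b}$. The exponential is bounded independently of $b$, which contradicts the first part. ∎

*Proof of Theorem 3.1.* We proceed in nine steps. From now on, $C$ denotes constants which may depend on all data and on the solution, but not on $t$.

*Step one. Existence of a maximal solution.* The conditions $\|\nu_i\|<\psi_i(t)$ and $\|\theta_{i,1}\|<1,\dots,\|\theta_{i,r_i-1}\|<1$, imposed successively, define a relatively open set $\mathcal D$ of points $(t,x,\xi)$ with $t\in[0,T)$. It contains the initial point, and the inputs are locally Lipschitz functions on it. By Definition 2.1(a), the integral form of the closed loop is a contraction on a short interval following any given piece of solution. Hence there is a unique maximal solution in $\mathcal D$, defined on $[0,\omega)$ with $\omega\le T$.

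Suppose that $\omega<T$ and that all $x_i$, $\xi_i$, $k_i$ and $\mu(\theta_{i,l})$ are bounded. By Definition 2.1(b) the solution is then Lipschitz. It has a limit in $\mathcal D$ at $\omega$ and can be continued, contrary to maximality. To prove i), it therefore suffices to derive these bounds from $\omega<T$.

*Step two. Reduction to first order.* Fix an agent and suppress its index. Write (1) as $\dot x=\mathcal Ax+\mathcal B(\mathbf F(x)+\Gamma u)$, where $\mathcal A$ is the block companion matrix and $\mathcal B=(0,\dots,0,I)^\top$. The $l$-th block of $\mathcal A^n\mathcal B$ is $0$ for $n<r-l$ and $I$ for $n=r-l$. Define

$$
\zeta=(\zeta_1,\dots,\zeta_r):=x-\sum_{n=1}^r\mathcal A^{r-n}\mathcal B\,\Gamma\xi_n. \tag{11}
$$

In particular, $\zeta_1=y-\Gamma\xi_1=y-\rho^r\Gamma z_1$. On differentiating (11), the input cancels:

$$
\begin{aligned}
\dot\zeta&=\mathcal A\zeta+\mathcal B\mathbf F(x)+\sum_{n=0}^r\tbinom rn\rho^{-n}\mathcal A^{r-n}\mathcal B\,\Gamma\xi_1\\
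&=\mathcal A\zeta+\mathcal B\mathbf F(x)+(I+\rho\mathcal A)^r\mathcal B\,\Gamma z_1.
\end{aligned} \tag{12}
$$

The $l$-th block of $(I+\rho\mathcal A)^r\mathcal B$ equals $\rho^{r-l}\big(\binom rlI+\rho E_l(\rho)\big)$. Here $E_l$ is a matrix polynomial, which vanishes if $R_0=\dots=R_{r-1}=0$. With $\zeta_{r+1}:=0$, equation (12) reads

$$
\dot\zeta_l=\zeta_{l+1}+\tbinom rl\rho^{-l}(y-\zeta_1)+\rho^{r-l}f_l,\qquad l=1,\dots,r, \tag{13}
$$

where

$$
f_l:=\rho E_l(\rho)\Gamma z_1\quad(l<r),\qquad f_r:=\rho E_r(\rho)\Gamma z_1+\sum_{n=0}^{r-1}R_n\zeta_{n+1}+\mathbf F(x).
$$

Adding $\Gamma\dot\xi_1$ to (13) for $l=1$ gives

$$
\dot y=\zeta_2+\rho^{r-1}(f_1+\Gamma z_2). \tag{14}
$$

Finally, (5) implies

$$
\rho\dot z_l=z_{l+1}-\tbinom rlz_1-(r+1-l)\dot\rho\,z_l,\qquad z_{l+1}=v_l+\theta_l,\qquad l=1,\dots,r. \tag{15}
$$

*Step three. Estimates which are linear in the gains.* Put

$$
w_i:=\mu(\nu_i/\psi_i),\qquad W(t):=\max_i\max_{s\le t}k_i(s),\qquad J(t):=1+\int_0^tW(s)\,\mathrm ds.
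$$

Since $Q_i$ is orthogonal, $k_i=1+\|w_i\|$ and $v_{i,1}=K_i(k_i)Q_iw_i$. As $\|\theta_{i,1}\|<1$, it follows that

$$
\Gamma_iz_{i,2}=\gamma_iw_i+d_i,\qquad\|d_i(t)\|\le\Theta(W(t))+\|\Gamma_i\|. \tag{16}
$$

Suppress $i$ again. We have $\|z_2\|\le CW$. By (15), $\rho\dot z_1=-r(1+\dot\rho)z_1+z_2$, where $|\dot\rho|\le1/2$ and $z_1(0)=0$. So (8) gives $\|z_1(t)\|\le2\max_{s\le t}\|z_2(s)\|$. Consequently $\|\frac{\mathrm d}{\mathrm dt}(\rho z_1)\|\le CW$, and

$$
\|z_1\|+\|z_2\|\le CW,\qquad\rho\|z_1\|\le CJ. \tag{17}
$$

For the rest of this step let $\omega<\infty$. Then $\rho$ is bounded, $J\le CW$, and $\|f_l\|\le CJ$ for $l<r$. From $y=\zeta_1+\rho^r\Gamma z_1$ and, if $r\ge2$, from (14), we obtain

$$
\|\pi x\|\le C(\|\zeta\|+J+\rho W), \tag{18}
$$

where the term $\rho W$ is absent if $r=1$. By (12) and Definition 2.1(b),

$$
\|\dot\zeta(t)\|\le C\big(\max_{s\le t}\|\zeta(s)\|+W(t)\big).
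$$

Gronwall's inequality yields $\|\zeta\|\le CJ$. Using (18) once more to estimate $\mathbf F(x)$, we arrive at

$$
\|\zeta\|+\|f_1\|\le CJ,\qquad\|f_l(t)\|\le C\big(J(t)+\max_{s\le t}\rho(s)W(s)\big),\quad l=1,\dots,r. \tag{19}
$$

The first bound holds also for $r=1$, because (18) then has no term $\rho W$.

*Step four. If $\omega<T$, then $W$ is bounded.* The functions $\psi_i$ and $\rho_i$ are positive and Lipschitz on $[0,\omega]$. Set $g_i:=\gamma_i\rho_i^{r_i-1}$. By (14), (16) and (19),

$$
\|\dot\nu_i+(L(gw))_i\|\le C\big(J(t)+\Theta(W(t))\big)\quad\text{on }[0,t].
$$

Apply Lemma A.1 on $[0,t]$ with $\sigma=1$, $\chi_i=\nu_i$ and $\phi_i=\psi_i$. The number $\beta$ can be chosen independently of $t$, so $W\le C(J+\Theta(W))$. By Lemma A.2, $W$ is bounded. Hence $\dot\nu_i$ and $\rho_i\frac{\mathrm d}{\mathrm dt}(\nu_i/\psi_i)$ are bounded as well.

*Step five. If $W$ and $\rho_i\frac{\mathrm d}{\mathrm dt}(\nu_i/\psi_i)$ are bounded on $[0,\omega)$, then so are all $z_{i,l}$ and $v_{i,l}$.* Here $\omega\le T$ is arbitrary, and we suppress $i$. The signal $\nu/\psi$ stays in a closed ball of radius less than one, and $v_1$ is a Lipschitz function of it there. So $v_1$ and $\rho\dot v_1$ are bounded. By (17), so are $z_1$ and $z_2$.

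Assume that $z_1,\dots,z_{l+1}$, $v_l$ and $\rho\dot v_l$ are bounded for some $l\le r-1$. By (15),

$$
\rho\dot\theta_l=-\mu(\theta_l)+b_l,\qquad b_l:=\theta_{l+1}-\tbinom r{l+1}z_1-(r-l)\dot\rho\,z_{l+1}-\rho\dot v_l.
$$

The function $b_l$ is bounded, since $\|\theta_{l+1}\|<1$. Therefore

$$
\rho\,\tfrac{\mathrm d}{\mathrm dt}\tfrac12\|\theta_l\|^2\le\|\theta_l\|\big(\|b_l\|_\infty-\|\mu(\theta_l)\|\big).
$$

As $\theta_l(0)=0$ and $\|\mu(\theta)\|$ increases with $\|\theta\|$, (8) gives $\|\mu(\theta_l)\|\le\|b_l\|_\infty$. Thus $v_{l+1}$, $z_{l+2}$ and $\rho\dot\theta_l$ are bounded. Moreover, $\theta_l$ stays in a closed ball on which $\mu$ is Lipschitz, so $\rho\dot v_{l+1}$ is bounded. The claim follows by induction, and includes $u=v_r$.

*Step six. Proof of i).* If $\omega<T$, Steps four and five bound $k_i$, $\xi_i$ and $\mu(\theta_{i,l})$. Then (11) and (19) bound $x_i$. This contradicts Step one. Hence $\omega=T$, and i) follows from the definition of $\mathcal D$.

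*Step seven. An estimate which is uniform up to $T$.* Assume (6). From now on $\zeta_l$ and $f_l$ denote the families $(\zeta_{i,l})_i$ and $(f_{i,l})_i$. Define

$$
\chi_i:=\rho^{-r}\nu_i,\qquad\eta_{i,l}:=\rho^{\,l-r-1}(L\zeta_l)_i,\qquad G(t):=\max_{i,l}\operatorname*{ess\,sup}_{s\le t}\|(Lf_l)_i(s)\|,
$$

with $\eta_{i,r+1}=0$. By i), $\|\chi_i\|<\phi_i\le C$. The scalar coefficients in (13) are the same for all agents. Applying $L$ therefore gives

$$
\rho\dot\eta_{i,l}=\eta_{i,l+1}-\tbinom rl\eta_{i,1}-(r+1-l)\dot\rho\,\eta_{i,l}-\tbinom rl\chi_i+(Lf_l)_i.
$$

Let $\eta_i:=(\eta_{i,1},\dots,\eta_{i,r})$ and $Y_i:=\eta_i^\top(P_r\otimes I_m)\eta_i$. On $[0,t]$,

$$
\rho\dot Y_i\le-\big(1-2r\|P_r\|\,|\dot\rho|\big)\|\eta_i\|^2+C(1+G(t))\|\eta_i\|.
$$

By (4b) the bracket is at least $1/2$. Applying (8) to $Y_i$ yields

$$
\|\eta_i(t)\|\le C(1+G(t)). \tag{20}
$$

Next, (14) and (16) give

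$$
\rho\dot\chi_i+(L(\gamma w))_i=-r\dot\rho\,\chi_i-\eta_{i,2}-(Lf_1)_i-(Ld)_i. \tag{21}
$$

Note that $\chi_i/\phi_i=\nu_i/\psi_i$. By (6), Lemma A.1 applies on $[0,t]$ with $\sigma=\rho$, $g_i=\gamma_i$ and $\beta$ independent of $t$. We conclude that

$$
W(t)\le C\big(1+G(t)+\Theta(W(t))\big),\qquad t\in[0,T). \tag{22}
$$

*Step eight. In the situations ii) and iv), $W$ and $G$ are bounded.* In ii) put $V(t):=\max_{s\le t}\rho(s)W(s)$. By (19) and (22), there is $C_0$ with

$$
W\le C_0\big(J+V+\Theta(W)\big)\quad\text{on }[0,T).
$$

Choose $t_1<T$ such that $\rho\le1/(2C_0)$ on $[t_1,T)$. Then $V(t)\le V(t_1)+W(t)/(2C_0)$ for all $t$, and $V(t_1)<\infty$ by i). Absorbing the last term gives $W\le C(J+\Theta(W))$. By Lemma A.2, $W$ is bounded, and by (19) so is $G$.

In iv) regard the solution as a solution of $y_i^{(r)}=h_i+\Gamma_iu_i$. Steps two and seven remain valid with all $R_{i,l}$ replaced by $0$ and $\mathbf F_i(x_i)$ replaced by $h_i$. Then $f_l=0$ for $l<r$ and $f_r=h$, so $G$ is bounded by hypothesis. Now (22) and Lemma A.2 with $C_2=0$ show that $W$ is bounded.

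*Step nine. Proof of ii)–iv).* By Step eight, (20) and (21), the signals $\eta_i$ and $\rho\dot\chi_i$ are bounded. By (6), so is $\rho\frac{\mathrm d}{\mathrm dt}(\chi_i/\phi_i)$. Step five then bounds all $z_{i,l}$ and $u_i$. In ii), the states $\xi_i$ and $x_i$ are bounded by (5), (11) and (19).

The $l$-th block of the sum in (11) involves only $\xi_{i,1},\dots,\xi_{i,l}$, and in iv) only $\xi_{i,l}$. Since $\xi_{i,n}=\rho^{r+1-n}z_{i,n}$, in both cases

$$
\|y_i^{(l-1)}-\zeta_{i,l}\|\le C\rho^{r+1-l},\qquad l=1,\dots,r.
$$

Together with $(L\zeta_l)_i=\rho^{r+1-l}\eta_{i,l}$, this proves (7).

If the graph has a spanning tree, then $\|p_i-p_j\|\le C\max_n\|(Lp)_n\|$ for every family $p$. Take $p=y^{(l)}(t)$ and use (7). Under the assumptions of ii) we have $\rho(t)\le c_r(T-t)$, and iii) follows. ∎

## References

[1] C. P. Bechlioulis and G. A. Rovithakis. A low-complexity global approximation-free control scheme with prescribed performance for unknown pure feedback systems. *Automatica*, 50(4):1217–1226, 2014.

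[2] C. P. Bechlioulis and G. A. Rovithakis. Decentralized robust synchronization of unknown high order nonlinear multi-agent systems with prescribed transient and steady state performance. *IEEE Trans. Autom. Control*, 62(1):123–134, 2017.

[3] T. Berger, A. Ilchmann, and E. P. Ryan. Funnel control of nonlinear systems. *Math. Control Signals Syst.*, 33(1):151–194, 2021.

[4] H. F. Grip, A. Saberi, and A. A. Stoorvogel. Synchronization in networks of minimum-phase, non-introspective agents without exchange of controller states: homogeneous, heterogeneous, and nonlinear. *Automatica*, 54:246–255, 2015.

[5] H. F. Grip, T. Yang, A. Saberi, and A. A. Stoorvogel. Output synchronization for heterogeneous networks of non-introspective agents. *Automatica*, 48(10):2444–2453, 2012.

[6] G. H. Hardy and E. M. Wright. *An Introduction to the Theory of Numbers*. Oxford University Press, 6th edition, 2008.

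[7] J. Holloway and M. Krstic. Prescribed-time output feedback for linear systems in controllable canonical form. *Automatica*, 107:77–85, 2019.

[8] J. Huang, W. Wang, C. Wen, and J. Zhou. Adaptive control of a class of strict-feedback time-varying nonlinear systems with unknown control coefficients. *Automatica*, 93:98–105, 2018.

[9] A. Ilchmann, E. P. Ryan, and C. J. Sangwin. Tracking with prescribed transient behaviour. *ESAIM Control Optim. Calc. Var.*, 7:471–493, 2002.

[10] A. Ilchmann, E. P. Ryan, and P. Townsend. Tracking with prescribed transient behavior for nonlinear systems of known relative degree. *SIAM J. Control Optim.*, 46(1):210–230, 2007.

[11] I. Katsoukis and G. A. Rovithakis. A low complexity robust output synchronization protocol with prescribed performance for high-order heterogeneous uncertain MIMO nonlinear multiagent systems. *IEEE Trans. Autom. Control*, 67(6), 2022.

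[12] G. Kreisselmeier. Adaptive observers with exponential rate of convergence. *IEEE Trans. Autom. Control*, 22(1):2–8, 1977.

[13] L. Lanza. Exact output tracking in prescribed finite time via funnel control. arXiv:2207.00988, 2022.

[14] J. G. Lee, T. Berger, S. Trenn, and H. Shim. Edge-wise funnel output synchronization of heterogeneous agents with relative degree one. *Automatica*, 156, 2023. arXiv:2110.05330.

[15] J. G. Lee, C. Mostajeran, and G. Van Goffrier. Node-wise monotone barrier coupling law for formation control. *Entropy*, 2024. arXiv:2202.02759.

[16] J. G. Lee, S. Trenn, and H. Shim. Synchronization with prescribed transient behavior: heterogeneous multi-agent systems under funnel coupling. *Automatica*, 141, 2022. Numbering refers to the extended version, arXiv:2012.14580.

[17] B. Mårtensson. The order of any stabilizing regulator is sufficient a priori information for adaptive stabilization. *Systems Control Lett.*, 6(2):87–91, 1985.

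[18] R. D. Nussbaum. Some remarks on a conjecture in parameter adaptive control. *Systems Control Lett.*, 3(5):243–246, 1983.

[19] H. E. Psillakis. PI consensus error transformation for adaptive cooperative control of nonlinear multi-agent systems. arXiv:1803.09362, 2018.

[20] W. Ren and R. W. Beard. Consensus seeking in multiagent systems under dynamically changing interaction topologies. *IEEE Trans. Autom. Control*, 50(5):655–661, 2005.

[21] J. Schaa and T. Berger. Funnel control with input filter for nonlinear systems of higher relative degree. arXiv:2605.19777, 2026.

[22] J. Schaa, M. Charitidou, D. V. Dimarogonas, and T. Berger. Distance-based formation control with prescribed performance for higher-order multi-agent systems. arXiv:2608.12896, 2026.

[23] H. Shim and S. Trenn. A preliminary result on synchronization of heterogeneous agents via funnel control. In *Proc. 54th IEEE Conf. Decis. Control*, 2015.

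[24] Y. Song, Y. Wang, J. Holloway, and M. Krstic. Time-varying feedback for regulation of normal-form nonlinear systems in prescribed finite time. *Automatica*, 83:243–251, 2017.

[25] A. A. Stoorvogel, A. Saberi, and D. Nojavanzadeh. Scale-free δ-level coherent output synchronization of multi-agent systems with adaptive protocols and bounded disturbances. arXiv:2602.10523, 2026.

[26] Y. Wang and Y. Song. Leader-following control of high-order multi-agent systems under directed graphs: pre-specified finite time approach. *Automatica*, 87:113–120, 2018.

[27] Y. Wang, Y. Song, D. J. Hill, and M. Krstic. Prescribed-time consensus and containment control of networked multiagent systems. *IEEE Trans. Cybern.*, 49(4):1138–1147, 2019.

[28] P. Wieland, R. Sepulchre, and F. Allgöwer. An internal model principle is necessary and sufficient for linear output synchronization. *Automatica*, 47(5):1068–1074, 2011.

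[29] Prescribed-time cooperative output regulation of linear heterogeneous multi-agent systems. arXiv:2407.11408, 2024.
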